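\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[The height of solutions in extremal domains]{The height of solutions to the prescribed mean curvature equation in extremal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an extremal domain the prescribed mean curvature equation has exactly one solution up to vertical translations. For constant curvature it describes a perfectly wetting liquid in a weightless tube. We determine when this solution is bounded, for every planar domain enclosed by finitely many rectifiable Jordan curves. To leading order, and with the exact constant $1/\pi$, its boundary height is a \textit{logarithmic potential} built from the difference between the prescribed curvature and the curvature of the boundary. The same potential decides whether the graph has finite area. For Lipschitz domains of any dimension we prove a sharp sufficient condition for boundedness and a logarithmic lower bound. We also show that the planar criterion has no direct analogue in dimension three or higher.
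\end{abstract}

\maketitle

\section*{Introduction}

Given a bounded domain $\Omega\subset\R^n$ and a Lipschitz function $H$, consider the prescribed mean curvature equation
\begin{equation}\label{PMC}\tag{PMC}
\dv Tu=H\quad\text{in }\Omega,\qquad Tu=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\,.
\end{equation}
Writing $P$ for the perimeter, we call the pair $(\Omega,H)$ \textit{extremal} if
\begin{equation}\label{eq:ext}
\int_\Omega H=P(\Omega),\qquad \Big|\int_A H\Big|<P(A)\quad\text{for all $A\subset\Omega$ with }0<|A|<|\Omega|.
\end{equation}
Giusti \cite{Giusti} proved that \eqref{PMC} is then solvable if $\Omega$ is Lipschitz. For $C^2$ domains he also proved that the solution is unique up to a constant and is vertical at the boundary, although no boundary condition is imposed. Leonardi and Saracco \cite{LS} extended these results to weakly regular domains, which may have inner cusps and infinitely many holes. If $n=2$ and $H$ is constant, the graph of $u$ is the free surface of a liquid with zero contact angle in the tube $\Omega\times\R$, in the absence of gravity; see \cite{CF,FinnBook} and the survey \cite{Saracco}.

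These theorems do not say how high the liquid climbs, or even whether it stops. If $\de\Omega$ is smooth and $\kappa$ is the sum of its principal curvatures, then \eqref{eq:ext} forces $\kappa\le H$. It is known from \cite{Giusti} that $u$ is bounded near the points where $\kappa<H$, and that it tends to $+\infty$ on open portions of $\de\Omega$ where $\kappa=H$. The underlying barrier arguments go back to Finn \cite{Finn65}, Jenkins--Serrin \cite{JS}, Serrin \cite{Serrin} and Spruck \cite{Spruck}; see also Finn--Gerhardt \cite{FG}. To our knowledge no criterion has been available in the remaining case, where equality holds on a set without interior points. This case occurs at the threshold of existence: a smooth convex planar domain is extremal for $H=P(\Omega)/|\Omega|$ exactly when $\max\kappa\le H$ \cite{Giusti}.

In this paper we solve the problem in the physical dimension $n=2$. We assume only that $\de\Omega$ consists of finitely many disjoint rectifiable Jordan curves. Extremality allows one to define $\mu=(H-\kappa)\,ds$ as a non-negative measure, which we call the \textit{defect}. Let $\mu[z,z']$ be the least defect of a closed boundary arc containing $z$ and $z'$, with the value $+\infty$ if there is no such arc. Put
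\begin{equation}\label{eq:S}
S(z)=\frac1\pi\int_{\de\Omega}\log^+\frac1{\mu[z,z']}\,d\Hd^1(z'),\qquad z\in\de\Omega .
\end{equation}
Our main result, Theorem \ref{thm:plane}, states that \textit{$u$ is bounded if and only if $S$ is bounded}, and that \textit{the graph of $u$ has finite area if and only if $S$ is integrable}. It also describes the contact line. The height $u(z)=\liminf_{x\to z}u(x)$ is infinite exactly where $S$ is infinite. Unless the defect vanishes on a whole arc, for every $\eta>0$ one has
\begin{equation}\label{eq:main}
(1-\eta)S(z)-C_\eta\le u(z)\le(1+\eta)S(z)+C_\eta\qquad\text{for all }z\in\de\Omega .
\end{equation}
For instance, there are smooth uniformly convex tubes in which the liquid rises to infinity at exactly two points, or exactly on a Cantor set (Example \ref{ex:convex}).

For Lipschitz domains of any dimension, Theorem \ref{thm:alldim} gives a sufficient condition for boundedness and a logarithmic lower bound for the height. In particular $u$ is bounded whenever $\log(H-\kappa)$ belongs to the Lorentz space $L^{n-1,1}(\de\Omega)$. For $n=2$ this is the Szeg\H{o} condition $\int\log(H-\kappa)\,ds>-\infty$. It follows that, for constant $H$, the solution is bounded in every real analytic extremal domain. The two parts of Theorem \ref{thm:alldim} give a necessary and sufficient condition when $H-\kappa$ degenerates monotonically towards a submanifold (Corollary \ref{cor:list}).

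We do not obtain such a condition for arbitrary defects when $n\ge3$, and Theorem \ref{thm:spiral} shows that it would have to be of a different kind. In those dimensions, replacing $H-\kappa$ by one of its powers can turn a bounded solution into an unbounded one. This cannot happen in the plane. We also do not treat domains with infinitely many holes.

The idea of the proof is as follows. At great heights the liquid is a thin film on the wall $\de\Omega\times\R$. Where its thickness $v$ is positive, it approximately solves $\Delta v=H-\kappa$. Over an arc of length $\ell$ whose defect is negligible, $v$ decays like $e^{-\pi t/\ell}$ in the height $t$. Thus the liquid gains the height $\ell/\pi$ whenever its slope loses a factor $e$. The arc shrinks as the slope becomes comparable to its defect, and adding up the gains produces \eqref{eq:S}. On a rough wall we do not prove that the film is a graph. We compare it with graphs by a calibration argument, and we obtain the exact constant by following its supporting curves in all nearby directions at once.

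Viewing a vertical solution from the wall is an idea from the boundary regularity theory of Simon \cite{Simon}. The summation of radii in Theorem \ref{thm:alldim} is in the spirit of Domar's work on subharmonic minorants \cite{Domar}. Related logarithmic conditions govern extinction in parabolic equations with degenerate absorption; see Belaud--Helffer--V\'eron \cite{BHV} and Belaud--Shishkov \cite{BS}.

\section{Preliminaries}

We fix $n\ge2$, put $m=n-1$, and write points of $\R^n$ as $x=(y,s)\in\R^m\times\R$. The letter $t$ denotes the height. For a vector $p$ of any dimension let $\sigma(p)=p/\sqrt{1+|p|^2}$, and let $\M w=\dv\sigma(\nabla w)$. The function $H$ is defined on $\R^n$, and $L\ge1$ bounds both $|H|$ and its Lipschitz constant. Positive constants $c,C$ may change from line to line. They depend only on $\Omega$, $H$ and explicitly fixed parameters.

\begin{defin}[Admissible pair]
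An extremal pair $(\Omega,H)$, with $\Omega$ open, bounded and connected, is \textit{admissible} if $\Omega$ is Lipschitz, or if $n=2$ and $\de\Omega$ is a finite union of disjoint rectifiable Jordan curves.
\end{defin}

All pairs below are admissible. In both cases $P(\Omega)=\Hd^m(\de\Omega)$; for Jordan curves see \cite{ACMM}. By \eqref{eq:ext}, the functional
\[
\mathcal D(A)=P(A)-\int_AH
\]
is non-negative on subsets of $\Omega$ and vanishes at $\Omega$. Its first variation at $\Omega$ is the vector-valued distribution
\[
\vec\mu(X)=\int_{\de\Omega}\big(\dv_{\de\Omega}X-H\,X\cdot\nu\big)\,d\Hd^m,
\]
where $\nu$ is the outer normal.

\begin{lem}\label{lem:defect}
Suppose that, in some open set, $\Omega$ is the region $\{s>\psi(y)\}$, where $\psi$ is $\Lambda$-Lipschitz. In this set $\vec\mu$ is a measure, and
\begin{equation}\label{eq:mupsi}
\mu_\psi:=H(y,\psi(y))-\M\psi
\end{equation}
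is a non-negative measure. Identifying the graph with its projection, one has
\[
\mu_\psi\le|\vec\mu|\le C_0\,\mu_\psi,\qquad C_0=\sqrt{1+\Lambda^2}.
\]
\end{lem}

\begin{proof}
Let $X=\varphi e$, where $\varphi\ge0$ is a test function and $e=(e',e_n)$ satisfies $e_n\ge\Lambda|e'|$. For small $\tau>0$ the map $\mathrm{id}+\tau X$ sends $\Omega$ into itself. Hence $e\cdot\vec\mu\ge0$. These vectors $e$ span $\R^n$, so $\vec\mu$ is a measure, and its polar vector lies in the dual cone $\{|\xi'|\le\Lambda\xi_n\}$. Finally, $e_n\cdot\vec\mu$ projects to $\mu_\psi$.
\end{proof}

We next show that an admissible planar domain is almost Lipschitz. A closed set has \textit{positive reach} if all points within some fixed distance from it have a unique nearest point in it. We use the following description, due to Rataj and Zaj\'\i\v{c}ek \cite[Section 6]{RZ}.

\begin{thm}\label{thm:RZ}
Let $K\subset\R^2$ have positive reach, and let $0$ be a boundary point of $K$ which is not isolated in $K$. After a rotation, $K$ coincides near $0$ with one of the sets
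\[
\{s\le\psi_+(y)\},\qquad\{\psi_-(y)\le s\le\psi_+(y)\},\qquad\{y\ge0,\ \psi_-(y)\le s\le\psi_+(y)\}.
\]
Here $\psi_-\le\psi_+$ are Lipschitz and vanish at $0$. In the last two cases their derivatives at $0$ vanish as well.
\end{thm}

The next statement is related to the rolling ball properties of Cheeger sets \cite{LNS}.

\begin{prop}\label{prop:cusps}
Let $n=2$. Then $\Omega$ is Lipschitz near every boundary point, except for finitely many inner cusps. At a cusp, $\R^2\setminus\Omega$ has the third form in Theorem \ref{thm:RZ}, with $\psi_-<\psi_+$ for $y>0$.
\end{prop}

\begin{proof}
Suppose that a disk $B=B_r(x_0)\subset\Omega$ touches $\de\Omega$ at two points. If $r$ is small, they are joined by an arc $\Sigma\subset\de\Omega$ whose diameter tends to zero with $r$, uniformly in $x_0$. The arc and the two radii bound a small Jordan domain $A$. The components of $\de\Omega\setminus\Sigma$ are too large to lie in $A$, so $A\subset\Omega$. The set $V=A\cap B$ is a circular sector; call its arc $\beta$.

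The unit field $(x-x_0)/|x-x_0|$ is tangent to the radii. The divergence theorem on $A$ and on $V$ gives, for small $r$,
\[
\Hd^1(\Sigma)-\Hd^1(\beta)\ge\int_{A\setminus V}\frac{dx}{|x-x_0|}\ge\int_{A\setminus V}H .
\]
Thus removing $A\setminus V$ from $\Omega$, which replaces $\Sigma$ by $\beta$, does not increase $\mathcal D$. Now replace a subarc of $\beta$ of small length $l$ by its chord. To leading order this saves the length $l^3/(24r^2)$ and removes the area $l^3/(12r)$. If $r<1/(2L)$, we obtain a subset of $\Omega$ with $\mathcal D<0$, which is impossible.

Therefore $\R^2\setminus\Omega$ has positive reach. It is a topological surface with boundary, so it has no isolated points and no local cut points. This excludes the second form in Theorem \ref{thm:RZ} and gives $\psi_-<\psi_+$ in the third. Cusps are consequently isolated, and they form a closed set.
\end{proof}

\begin{defin}[Defect]
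The \textit{defect} $\mu$ is the measure on $\de\Omega$ which equals $|\vec\mu|$ away from the cusps and gives mass $2$ to each cusp. We denote by $f$ the density of its absolutely continuous part with respect to $\Hd^m$.
\end{defin}

For a $C^{1,1}$ boundary, $\mu=f\,\Hd^m$ with $f=H-\kappa$. In the plane, reentrant corners are atoms of $\mu$.

A \textit{chart} is a system of orthonormal coordinates together with a $\Lambda$-Lipschitz function $\psi$ on $\{|y|<r_0\}$ such that
\[
\psi(0)=0,\qquad\{|y|<r_0,\ \psi(y)<s<\psi(y)+r_0\}\subset\Omega,\qquad\mu_\psi\ge0 .
\]
At a Lipschitz point we use the graph of $\de\Omega$. At a cusp we continue $\psi_+$ to small $y<0$ by $y-Ay^2$, with $A$ large. On this \textit{artificial part} $\mu_\psi$ has density at least $1$, and at the junction it has an atom. We do the same for $\psi_-$ after reversing the $s$-axis. The two regions so obtained cover $\Omega$ near the cusp.

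We choose finitely many such graphs, and we allow the origin to move along compact portions of them. This gives a family of charts with common constants $r_0,\Lambda$ and the following properties. Every boundary point is the center of a chart. Every $x\in\Omega$ close to $\de\Omega$ has, in some chart, the form
\begin{equation}\label{eq:cover}
x=(0,s),\qquad0<s\le C\dist(x,\de\Omega).
\end{equation}
If $\Omega$ is Lipschitz, the graph is all of $\de\Omega$ in $\{|y|<r_0,\ |s-\psi(y)|<r_0\}$.

The charts show that $\Omega$ is a finite union of Lipschitz domains and supports the Poincar\'e and trace inequalities in $BV$. Hence it is weakly regular, and the following result applies; see \cite{Giusti} and \cite[Theorems 3.7 and 4.1, Proposition 4.3]{LS}.

\begin{thm}
For an admissible pair, \eqref{PMC} has a solution $u\in C^2(\Omega)$. It is unique up to an additive constant and is bounded from below.
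\end{thm}

We normalize $\inf u=0$, and we put $u(z)=\liminf_{x\to z}u(x)$ for $z\in\de\Omega$. By Schmidt's interior approximation theorem \cite{Schmidt} and mollification, there are $\chi_j\in C_c^\infty(\Omega)$ with $0\le\chi_j\le1$, $\chi_j\to1$ in $L^1(\Omega)$ and $\int|\nabla\chi_j|\to P(\Omega)$. As in \cite{LS}, this approximation expresses the verticality of $u$:
\begin{equation}\label{eq:vertical}
\int_\Omega\big(|\nabla\chi_j|+Tu\cdot\nabla\chi_j\big)=\int_\Omega|\nabla\chi_j|-\int_\Omega H\chi_j\longrightarrow0 .
\end{equation}
The integrand on the left is non-negative.

\section{Comparison tools}

This section contains two tools. The first compares the liquid $\{t<u(x)\}$ with graphs $s=w(y,t)$ over the wall. The second produces such graphs when the wall is only Lipschitz.

\subsection{The thickness of the film}

In a chart, for $|y|\le r_0/2$ and with $a$ ranging over $(0,r_0/2]$, define
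\begin{align*}
v^+(y,t)&=\sup\big(\{0\}\cup\{a:\ u(y,\psi(y)+a)>t\}\big),\\
v^-(y,t)&=\inf\big(\{r_0/2\}\cup\{a:\ u(y,\psi(y)+a)<t\}\big).
\end{align*}
Both functions are non-increasing in $t$, and $v^-(\cdot,0)=r_0/2$. Since $u$ is bounded on compact subsets of $\Omega$, for each $M>0$ there is a height $t(M)$ such that, in every chart,
\begin{equation}\label{eq:start}
v^+(y,t)\le M\qquad\text{for }t\ge t(M).
\end{equation}

\begin{lem}[Comparison]\label{lem:comp}
Let $D$ be a bounded open subset of $\{|y|<r_0/2\}\times\R$. Let $w$ be Lipschitz on $\overline D$ and let $h$ be bounded and continuous on $D$. The inequalities for $\M w$ below are understood in the sense of distributions in $D$.
\begin{itemize}
\item[(a)] Assume that $w\ge\psi$ and $v^+<r_0/2$ on $\overline D$, that $\M w\le h$, and that $h(y,t)<H(y,s)$ whenever $w<s\le\psi+v^+$. If $v^+\le w-\psi$ on $\de D$, then the same holds in $D$.
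\item[(b)] Assume that the graph of $\psi$ over the projection of $D$ lies in $\de\Omega$, that $w<\psi+r_0/2$, that $\M w\ge h$, and that $h(y,t)>H(y,s)$ whenever $\psi<s<w$. If $v^-\ge w-\psi$ on $\de D$, then the same holds in $D$.
\end{itemize}
\end{lem}

\begin{proof}
On $\mathcal C=\{(y,s,t):\ (y,t)\in D,\ \psi<s<\psi+r_0/2\}$ consider the unit fields
\[
\xi=\frac{\nabla(t-u)}{|\nabla(t-u)|},\qquad\zeta=\frac{\nabla(s-w)}{|\nabla(s-w)|}.
\]
They satisfy $\dv\xi=-H$ and $\dv\zeta=-\M w$. Fix $\delta>0$.

For (a), let $\varphi=(\min\{s-w,u-t\}-\delta)_+$. The assumptions show that $\varphi$ is Lipschitz with compact support in $\mathcal C$. Almost everywhere, $\nabla\varphi$ is a non-negative multiple of $\zeta$ or of $-\xi$. Therefore
\[
0\le\int(\zeta-\xi)\cdot\nabla\varphi\le\int(h-H)\varphi .
\]
Since $h<H$ where $\varphi>0$, we get $\varphi=0$.

For (b), let $\varphi=(\min\{w-s,t-u\}-\delta)_+$. This function is bounded, $\varphi\chi_j$ has compact support in $\mathcal C$, and $(\zeta-\xi)\cdot\nabla\varphi\le0$. Hence
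\[
\int(h-H)\varphi\chi_j\le\int(\zeta-\xi)\cdot\nabla(\varphi\chi_j)\le\int\varphi\,\big(|\nabla\chi_j|+Tu\cdot\nabla\chi_j\big).
\]
The right-hand side tends to zero by \eqref{eq:vertical}, so again $\varphi=0$. In both cases we conclude by letting $\delta\to0$.
\end{proof}

Part (a) uses no boundary condition. The upper estimates of Section \ref{sec:height} therefore hold for every solution of \eqref{PMC} above a wall with $\mu_\psi\ge0$, with $t(M)$ depending on the solution. This includes minimal graphs outside a convex body.

\subsection{Lipschitz barriers}

We denote by $Q$, $Q_r$ balls in the $(y,t)$-space $\R^n$. Their closures are always assumed to lie in $\{|y|<r_0/2\}$. We write $\mu_\psi$ also for $\mu_\psi\otimes dt$.

\begin{lem}\label{lem:barrier}
Let the radius of $Q$ be sufficiently small, depending on $n,\Lambda,L$. Let $b\in\R$, and let $g_1\le g_2$ be $1$-Lipschitz functions on $\overline Q$ which agree on $\de Q$. Then there are a Lipschitz function $\phi$ with $g_1\le\phi\le g_2$, and an operator $\cL=\dv(A\nabla\,\cdot\,)$ with $A$ symmetric, measurable and uniformly elliptic with constants depending only on $\Lambda$, such that
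\[
\M(\psi+\phi)=H(y,\psi)-\mu_\psi+\cL\phi\quad\text{in }Q,
\]
\[
\cL\phi\ge\mu_\psi+b\quad\text{in }\{\phi>g_1\},\qquad\cL\phi\le\mu_\psi+b\quad\text{in }\{\phi<g_2\}.
\]
\end{lem}

\begin{proof}
Choose a smooth uniformly convex function $\Phi$, with bounded Hessian, which equals $\sqrt{1+|p|^2}$ for $|p|\le\Lambda+2$. Put $h=H(y,\psi)+b$. Let $w=\psi+\phi$ minimize $\int_Q(\Phi(\nabla w)+hw)$ among $H^1$ functions with $g_1\le\phi\le g_2$. It suffices to show that $|\nabla w|\le\Lambda+2$. The assertions then follow from the variational inequality and \eqref{eq:mupsi}, with $A=\int_0^1D^2\Phi(\nabla\psi+\tau\nabla\phi)\,d\tau$.

Extend $\psi,g_1,g_2$ to the whole space with the same Lipschitz constants, and with $g_1=g_2=\phi$ outside $Q$. For a vector $e$ and a level $k\ge(\Lambda+1)|e|$, put $w_e=w(\cdot+e)$ and $\beta=(w_e-w-k)_+$. Then $w+\beta$ is admissible for the original problem, and $w_e-\beta$ is admissible for the translated problem. Adding the two variational inequalities gives
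\[
c\int|\nabla\beta|^2\le\int|h-h(\cdot+e)|\,\beta\le C|e|\int\beta .
\]
This holds at every such level, and $\beta\in H^1_0(Q)$. Stampacchia's iteration yields $w_e-w\le(\Lambda+1+C|Q|^{2/n})|e|$, which proves the claim for small $Q$.
\end{proof}

\section{Height estimates}\label{sec:height}

\subsection{Sharp estimates in the plane}

Let $n=2$ and fix a chart. Let $\omega(y)$ be the $\mu_\psi$-measure of the closed interval with endpoints $0$ and $y$, and put
\[
I(\e)=\{y:\ \omega(y)<\e\}.
\]
This set is empty or is an open interval containing $0$. For an interval $J$, let $|J|_\psi$ denote the length of the graph of $\psi$ over $J$.

By \eqref{eq:mupsi}, $\sigma(\psi')$ has bounded variation. Let $\gamma$ solve
\[
(\sigma(\gamma'))'=H(y,\gamma),\qquad\gamma(0)=0,\qquad\sigma(\gamma'(0))=\tfrac12\big(\sigma(\psi'(0-))+\sigma(\psi'(0+))\big).
\]
It exists on an interval $[-r_1,r_1]$, where $r_1<r_0/2$ and $\|\gamma\|_{C^2}$ are controlled independently of the chart. Put
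\[
G=\gamma-\psi,\qquad W=\sqrt{1+\gamma'(0)^2}.
\]
For almost every $y>0$,
\[
\sigma(\gamma')-\sigma(\psi')=\omega(y)-\tfrac12\omega(0)+\int_0^y\big(H(\cdot,\gamma)-H(\cdot,\psi)\big).
\]
The left-hand side is $G'$ times a factor between $c$ and $1$. The integral is at most $Ly^2\|G'\|_{L^\infty(0,y)}$ in absolute value, and $\omega$ is non-decreasing for $y\ge0$. After decreasing $r_1$ we first obtain $\|G'\|_{L^\infty(0,y)}\le C\omega(y)$, and then we can absorb the integral. The same argument applies for $y<0$. Thus, for some $C_1\ge1$,
\begin{equation}\label{eq:G}
C_1^{-1}\omega(y)\le\operatorname{sgn}(y)\,G'(y)\le C_1\omega(y)\qquad\text{for a.e. }|y|\le r_1 .
\end{equation}
In particular $G\ge G(0)=0$, and
\begin{equation}\label{eq:length}
|J|_\psi=\big(1+O(\e+\rho)\big)W|J|\qquad\text{if }J\subset I(\e)\cap(-\rho,\rho),\quad\rho\le r_1 .
\end{equation}

Our barriers have the form
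\begin{equation}\label{eq:ansatz}
w(y,t)=\gamma(y)+l(y)+\alpha d\,\Psi(X,T),\qquad X=\frac{y-\bar y}{d},\quad T=\frac{t-\bar t}{Wd}.
\end{equation}
Here $\alpha,d>0$ are small, $l$ is affine with $|l'|\le\alpha$, and the $C^2$ norm of $\Psi$ is bounded by an absolute constant. For $|y|\le2d$ we have $\nabla w=(\gamma',0)+O(\alpha)$ and $D\sigma(\nabla w)=\operatorname{diag}(W^{-3},W^{-1})+O(\alpha+d)$. Since $\M w=D\sigma(\nabla w):D^2w$, it follows that
\begin{equation}\label{eq:linear}
\M w-H(y,s)=\frac{\alpha}{W^3d}\big(\Delta\Psi+O(\alpha+d)\big)\qquad\text{if }|y|\le2d,\ \ |s-\gamma(y)|\le3\alpha d .
\end{equation}

\begin{prop}[Upper estimate]\label{prop:upper}
For every $\eta>0$ there is $\rho>0$ with the following property. For every $\e_0>0$ there is $C$ such that, in every chart with $I(\e_0)\subset(-\rho,\rho)$,
\[
\sup_{0<s\le r_0/2}u(0,s)\le\frac{1+\eta}{\pi}\int_0^{\e_0}|I(\e)|_\psi\,\frac{d\e}{\e}+C .
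\]
\end{prop}

\begin{proof}
We may assume $\eta<1/8$, and it is enough to obtain the factor $1+C\eta$ with an absolute constant $C$. Put
\[
k=\frac\pi{1+2\eta},\qquad T_*=\frac{(1+3\eta)N}{\pi},\qquad\theta=\frac{\eta^2e^{-N}}8,
\]
where $N\ge1$ is so large that $2e^{-kT_*}\le\theta$. Choose $\rho$, independently of $\e_0$, and $\alpha_0\le\e_0/C_1$ so small that two conditions hold. The error $O(\alpha+d)$ in \eqref{eq:linear} is less than $\theta$ for $\alpha\le\alpha_0$ and $d\le2\rho$. The error in \eqref{eq:length} is less than $\eta$ for $\e\le C_1\alpha_0$. Define
\begin{gather*}
\alpha_j=\alpha_0e^{-jN},\qquad d_0=2\rho,\qquad d_j=\max\{|I(C_1\alpha_j)|,\ \eta d_{j-1}\},\\
M_j=\tfrac14\eta\,\alpha_jd_j,\qquad t_0=t(M_0),\qquad t_{j+1}=t_j+Wd_jT_* .
\end{gather*}
Let $l_p$ be the lowest affine function of slope $p$ which lies above $-G$ on $[-r_1,r_1]$. We claim that
\begin{equation}\label{eq:claim}
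v^+(y,t)\le G(y)+l_p(y)+M_j\qquad\text{for }|y|\le r_1,\quad t\ge t_j,\quad|p|\le\alpha_j .
\end{equation}
For $j=0$ this follows from \eqref{eq:start}. Assume it for $j$, and fix $p$ with $|p|\le\alpha_{j+1}\le\alpha_j/2$.
\medskip

\noindent\textit{Step one: localization.}
Let $J$ be a closed interval of length $d_j$ containing $I(C_1\alpha_j)\cup\{0\}$. Outside $J$ we have $\operatorname{sgn}(y)G'\ge\alpha_j$ by \eqref{eq:G}. Hence every $l_q$ with $|q|\le\alpha_j$ touches $-G$ at a point of $J$. If $y_*\in J$ is such a point for $q=-\alpha_j$, then $l_{-\alpha_j}(y_*)\le l_p(y_*)$, and so
\[
l_{-\alpha_j}(y)\le l_p(y)-\tfrac12\alpha_j(y-y_*)\qquad\text{for }y\ge y_* .
\]
A symmetric inequality holds for $l_{\alpha_j}$. Let $J'$ be the open interval concentric with $J$ and of length $(1+\eta)d_j$. Using \eqref{eq:claim} for the two slopes $\pm\alpha_j$, we find
\begin{equation}\label{eq:outside}
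v^+(y,t)\le G(y)+l_p(y)\qquad\text{for }y\notin J',\quad t\ge t_j .
\end{equation}
Moreover $l_p(0)\ge0$, while $l_p\le0$ at its touching point. Thus $l_p$ has a zero in $J$, and $|l_p|\le2\alpha_jd_j$ on $J'$.
\medskip

\noindent\textit{Step two: decay.}
Take $w$ as in \eqref{eq:ansatz}, with $l=l_p$, $\alpha=\alpha_j$, $d=d_j$, $\bar t=t_j$, with $\bar y$ the center of $J$, and with
\[
\Psi=\big(e^{-kT}+e^{-k(2T_*-T)}\big)\cos kX+\theta(1-X^2).
\]
Let $D=\{y\in J',\ 0<T<2T_*\}$. On $\overline D$ we have $\cos kX\ge\eta/2$, so $w\ge\psi$. The inequality $v^+\le w-\psi$ holds on the vertical sides of $D$ by \eqref{eq:outside}, and on the horizontal sides by \eqref{eq:claim}. If $w<s\le\psi+v^+$, then $l_p\le s-\gamma\le l_p+M_j$, so \eqref{eq:linear} applies. Since $\Delta\Psi=-2\theta$, it gives $\M w<H(y,s)$.

Lemma \ref{lem:comp}(a), with $h=\M w$, now yields on $J'$
\[
v^+(\cdot,t_{j+1})\le G+l_p+2\theta\alpha_jd_j\le G+l_p+M_{j+1}.
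\]
Together with \eqref{eq:outside} and monotonicity in $t$, this proves \eqref{eq:claim} for $j+1$.
\medskip

\noindent\textit{Step three: summation.}
Take $p=0$ and $y=0$ in \eqref{eq:claim}. Since $l_0=0$, $G(0)=0$ and $M_j\to0$, we obtain $u(0,s)\le t_0+WT_*\sum_jd_j$ for $0<s\le r_0/2$. By the definition of $d_j$ and the monotonicity of $I(\e)$,
\[
(1-\eta)\sum_{j\ge0}d_j\le d_0+\sum_{j\ge1}|I(C_1\alpha_j)|\le d_0+\frac1N\int_0^{C_1\alpha_0}|I(\e)|\,\frac{d\e}\e .
\]
The proposition follows from \eqref{eq:length}.
\end{proof}

\begin{prop}[Lower estimate]\label{prop:lower}
For every $\eta>0$ there are $\rho>0$ and $C$ such that, in every chart centered at a point $z\in\de\Omega$,
\[
u(z)\ge\frac{1-\eta}{\pi}\int_0^1|I(\e)\cap(-\rho,\rho)|_\psi\,\frac{d\e}{\e}-C .
\]
\end{prop}

\begin{proof}
Again we assume $\eta<1/8$ and obtain the factor $1-C\eta$. Put $k=\pi/(1-\eta)$, choose $N$ with $e^{\eta N}\ge18$, and let $T_*=(1-2\eta)N/\pi$. Then $kT_*\le(1-\eta)N$. For $|X|\le1/2$ and $T\ge0$ set
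\[
\Psi=e^{-kT}\,\frac{\cos kX-\cos(k/2)}k-6e^{-N}\big(\tfrac14-X^2\big).
\]
Since $\cos(k/2)<0$, we have $\Delta\Psi\ge12e^{-N}$. With $\delta=\frac12-|X|$, both $(\cos kX-\cos(k/2))/k$ and $\frac14-X^2$ lie between $\delta/2$ and $\delta$.

Choose $\rho$ and $\alpha_0$ so small that the error in \eqref{eq:linear} is less than $e^{-N}$ for $\alpha\le\alpha_0$ and $d\le2\rho$, and the error in \eqref{eq:length} is less than $\eta$ for $\e\le\alpha_0$. We also take $\alpha_0$ smaller than the atoms at the junctions with artificial parts. Put
\begin{gather*}
\alpha_j=\alpha_0e^{-jN},\qquad J_j=I(\alpha_{j+1}/C_1)\cap(-\rho,\rho),\qquad\delta_j(y)=\dist(y,\de J_j),\\
t_0=0,\qquad t_{j+1}=t_j+W|J_j|T_* .
\end{gather*}
The graph over $J_j$ lies in $\de\Omega$ and contains no cusp. We claim that, if $J_j\ne\emptyset$,
\begin{equation}\label{eq:step}
v^-(\cdot,t_j)\ge\alpha_j\delta_j\ \text{ on }J_j\qquad\Longrightarrow\qquad v^-(\cdot,t_{j+1})\ge\alpha_{j+1}\delta_j\ \text{ on }J_j .
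\end{equation}

Let $l$ be the affine function which equals $-G$ at the endpoints of $J_j$. By \eqref{eq:G} we have $|G'|\le\alpha_{j+1}$ on $J_j$. Hence $|l'|\le\alpha_{j+1}$ and $|G+l|\le2\alpha_{j+1}\delta_j$. Take $w$ as in \eqref{eq:ansatz}, with $\alpha=\alpha_j$, $d=|J_j|$, $\bar t=t_j$, and with $\bar y$ the center of $J_j$. Then
\begin{equation}\label{eq:twosided}
\big(\tfrac12e^{-kT}-8e^{-N}\big)\alpha_j\delta_j\le w-\psi\le\big(e^{-kT}-e^{-N}\big)\alpha_j\delta_j .
\end{equation}
The right-hand inequality gives $w-\psi\le v^-$ on the boundary of $D=\{y\in J_j,\ 0<T<N/k\}$. Since $G(0)=0$, it also gives $|s-\gamma|\le2\alpha_j|J_j|$ whenever $\psi<s<w$. For such $s$, \eqref{eq:linear} yields $\M w>H(y,s)$. Lemma \ref{lem:comp}(b) and the left-hand inequality in \eqref{eq:twosided}, at $T=T_*$, prove \eqref{eq:step}.

The hypothesis of \eqref{eq:step} holds for $j=0$, and $\delta_{j+1}\le\delta_j$ on $J_{j+1}$. We can therefore iterate as long as $J_j\ne\emptyset$. Since $0$ is then an interior point of $J_j$, we get $u\ge t_{j+1}$ near $z$. Consequently
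\[
u(z)\ge WT_*\sum_{j\ge0}|J_j|\ge\frac{1-2\eta}{\pi}\int_0^{\alpha_1/C_1}W\,|I(\e)\cap(-\rho,\rho)|\,\frac{d\e}\e ,
\]
and we conclude by \eqref{eq:length}.
\end{proof}

\subsection{Estimates in every dimension}

In the next two lemmas $\Omega$ is Lipschitz and $n\ge2$. The balls $Q_r$ are centered at $(y_0,t_0)$, and $\overline{Q_{9r}}\subset\{|y|<r_0/2\}$. The constants depend on $\Omega$ and $H$ only through $n,\Lambda,L,r_0$.

\begin{lem}[Decay]\label{lem:decay}
For every $\vartheta>0$ there are $K\ge1$, $\theta\in(0,1)$ and $r_2>0$ with the following property. Let $0<M\le r\le r_2$ and $z_0=(y_0,\psi(y_0))$. If $v^+\le M$ on $\overline{Q_{9r}}$ and
\[
\Hd^m\big(B_r(z_0)\cap\{f\ge KM/r^2\}\big)\ge\vartheta r^m,
\]
then $v^+(y_0,t_0)\le\theta M$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:barrier} in $Q_{9r}$ with $b=-2LM$, with $g_2=M$, and with $g_1\ge0$ vanishing on $Q_{8r}$. Lemma \ref{lem:comp}(a), applied to $w=\psi+\phi$ in $\{\phi<M\}$ with $h=H(y,\psi)+b$, gives $v^+\le\phi$.

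Multiplying test functions by $\min\{1,(\phi/\delta-1)_+\}$ and letting $\delta\to0$, we find
\[
\cL\phi\ge\mathbf 1_{\{\phi>0\}}\,\mu_\psi-2LM\qquad\text{in }Q_{8r}.
\]
Caccioppoli's inequality gives $\int_{Q_{4r}}|\nabla\phi|^2\le CM^2r^{n-2}$. Testing with a cutoff function then gives $\mu_\psi(Q_{2r}\cap\{\phi>0\})\le CMr^{n-2}$. By the hypothesis and Lemma \ref{lem:defect}, the density of $\mu_\psi$ is at least $cKM/r^2$ on a subset of $Q_{2r}$ of measure at least $c\vartheta r^n$. If $K$ is large, $\phi$ must vanish on half of that subset. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied to $M-\phi$, yields $M-\phi(y_0,t_0)\ge cM-CMr^2$. It remains to take $r_2$ small.
\end{proof}

\begin{lem}[Propagation]\label{lem:prop}
There are $\theta\in(0,1)$ and $r_3>0$ with the following property. Let $0<2M\le r\le r_3$. If $v^-(\cdot,t_0)\ge M$ on $B_r(y_0)$ and $\mu_\psi(B_{8r}(y_0))\le(\theta M)^m$, then
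\[
v^-(\cdot,t_0+r)\ge\theta M\qquad\text{on }B_{3r/2}(y_0).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:barrier} in $Q_{9r}$ with $b=2LM$ and with obstacles $0\le g_1\le g_2\le M$ chosen as follows. The function $g_2$ equals $M$ on $Q_{8r}$. The function $g_1$ equals $M$ on the ball of radius $r/2$ about $(y_0,t_0-r)$, and vanishes outside the concentric ball of radius $r$. Then $g_1\le v^-$. Lemma \ref{lem:comp}(b), applied in $\{\phi>g_1\}$, gives $v^-\ge\phi$. By truncation as before, $\cL\phi\le\mu_\psi+2LM$ in $Q_{8r}$.

The measure $\mu_\psi$ belongs to $H^{-1}$ by \eqref{eq:mupsi}. Let $V\in H^1_0(Q_{8r})$ solve $-\cL V=\mu_\psi+2LM$. Formula \eqref{eq:mupsi} also shows that every ball of radius $\varrho$ in $\R^m$ has $\mu_\psi$-measure at most $C\varrho^{m-1}$. The estimates for Green's function in \cite{LSW} therefore give
\[
0\le V\le C\int_0^{32r}\min\big\{(\theta M)^m\varrho^{1-m},\,1\big\}\,d\varrho+CMr^2\le C(\theta+r^2)M,
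\]
where we used $\min\{a,1\}\le a^{1/m}$. The function $\phi+V$ is a non-negative supersolution, and it is at least $M$ on a fixed fraction of $Q_{4r}$. By the weak Harnack inequality, $\phi+V\ge cM$ on $Q_{2r}$. For small $\theta$ and $r_3$ this gives $\phi\ge\theta M$ on $Q_{2r}$.
\end{proof}

\section{Characterization of boundedness}

We can now prove the main theorem. The potential $S$ is the one defined in \eqref{eq:S}.

\begin{thm}\label{thm:plane}
Let $(\Omega,H)$ be an extremal pair, where $\Omega\subset\R^2$ is a bounded domain whose boundary consists of finitely many disjoint rectifiable Jordan curves. Let $u$ solve \eqref{PMC}. Then:
\begin{itemize}
\item[(i)] for each $z\in\de\Omega$, $u(z)$ is finite if and only if $S(z)$ is finite;
\item[(ii)] if $\spt\mu=\de\Omega$, then for every $\eta>0$ there is $C_\eta$ such that \eqref{eq:main} holds;
\item[(iii)] $u$ is bounded in $\Omega$ if and only if $S$ is bounded on $\de\Omega$;
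\item[(iv)] the graph of $u$ has finite area if and only if $S\in L^1(\de\Omega)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\ell(z,\e)$ be the length of $\{z':\ \mu[z,z']<\e\}$. This set is empty or connected, and its defect is at most $2\e$. By Fubini's theorem,
\[
S(z)=\frac1\pi\int_0^1\ell(z,\e)\,\frac{d\e}{\e}.
\]
Take a chart centered at $z$, and let $\e$ be smaller than the atoms of $\mu$ and $\mu_\psi$ at the cusps. For $\rho<r_0$, Lemma \ref{lem:defect} gives
\begin{equation}\label{eq:ell}
|I(\e/C_0)|_\psi\le\ell(z,\e),\qquad\min\{\ell(z,\e),\rho\}\le|I(\e)\cap(-\rho,\rho)|_\psi .
\end{equation}
The second inequality is clear unless $I(\e)\subset(-\rho,\rho)$. In that case every closed arc through $z$ with defect less than $\e$ lies over $I(\e)$, and the inequality again follows.
\medskip

\noindent\textit{Step one: (i) and (ii).}
If $S(z)=\infty$, then $\int_0^1\min\{\ell(z,\e),\rho\}\,d\e/\e=\infty$. Hence $u(z)=\infty$ by \eqref{eq:ell} and Proposition \ref{prop:lower}. If $S(z)<\infty$, then $\ell(z,\e)\to0$ as $\e\to0$. Proposition \ref{prop:upper} applies for some $\e_0$, and gives $u(z)<\infty$.

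If $\spt\mu=\de\Omega$, compactness shows that $\ell(z,\e)\to0$ uniformly in $z$. The two propositions and \eqref{eq:ell} then give \eqref{eq:main} with a uniform constant. In addition, in a chart centered at $z\in\de\Omega$,
\begin{equation}\label{eq:segment}
u(0,s)\le2S(z)+C\qquad\text{for }0<s\le r_0/2 .
\end{equation}
In a chart centered on an artificial part we have $I(\e)\subset(-\e,\e)$ for small $\e$. There Proposition \ref{prop:upper} gives $u(0,s)\le C$.

If $\spt\mu\neq\de\Omega$, then $S=u=\infty$ on a boundary arc.
\medskip

\noindent\textit{Step two: (iii).}
By the last remark, boundedness of either $u$ or $S$ implies $\spt\mu=\de\Omega$. If $u$ is bounded, then so is $S$ by (ii). If $S$ is bounded, then so is $u$ by \eqref{eq:cover} and Step one.
\medskip

\noindent\textit{Step three: (iv).}
Suppose that $\nabla u\in L^1(\Omega)$. In each chart centered at $z\in\de\Omega$,
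\[
u(z)\le u(0,r_0/2)+\int_0^{r_0/2}|\de_su(0,s)|\,ds .
\]
Integrating along our finitely many graphs, we see that $z\mapsto u(z)$ is integrable. Thus $\spt\mu=\de\Omega$, and $S\in L^1$ by (ii).

Conversely, let $S\in L^1$, so that $\spt\mu=\de\Omega$. By \eqref{eq:cover}, \eqref{eq:segment} and Fubini's theorem, the integral of $u$ over $\{x\in\Omega:\dist(x,\de\Omega)<\delta\}$ is $O(\delta)$. In particular $u\in L^1(\Omega)$. Let $\chi$ be a Lipschitz cutoff function with compact support in $\Omega$, equal to $1$ outside that strip, and with $|\nabla\chi|\le2/\delta$. Testing \eqref{PMC} with $u\chi$ gives
\[
\int\chi\,(|\nabla u|-1)\le\int\chi\,Tu\cdot\nabla u\le\int u\,|\nabla\chi|+L\int_\Omega u\le C .
\]
We conclude by letting $\delta\to0$.
\end{proof}

We turn to arbitrary dimensions. Given $\vartheta>0$, define
\[
R_\vartheta(\e)=\sup\big\{r\le1:\ \Hd^m\big(B_r(z)\cap\{f\ge\e\}\big)<\vartheta r^m\ \text{ for some }z\in\de\Omega\big\},
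\]
with $\sup\emptyset=0$. For small $\vartheta$, this measures the largest boundary ball on most of which $f<\e$.

\begin{thm}\label{thm:alldim}
Let $(\Omega,H)$ be an extremal pair, where $\Omega\subset\R^n$ is a bounded Lipschitz domain, and let $u$ solve \eqref{PMC}.
\begin{itemize}
\item[(i)] If $\int_0^1R_\vartheta(\e)\,d\e/\e<\infty$ for some $\vartheta>0$, then $u$ is bounded.
\item[(ii)] There are $c,C>0$ such that, for every $z\in\de\Omega$,
\[
u(z)\ge c\int_0^1\log^+\frac1{\mu(B_r(z))}\,dr-C .
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) Take $K,\theta$ from Lemma \ref{lem:decay}, and put
\[
M_j=\theta^jM_0,\qquad\varrho_j=R_\vartheta(M_j^{1/3})+\sqrt K\,M_j^{1/3},\qquad a_j=9\sum_{i<j}\varrho_i .
\]
Since $R_\vartheta$ is non-decreasing, the hypothesis shows that $a_\infty\to0$ as $M_0\to0$. Fix $M_0$ so that $a_\infty<\min\{r_2,r_0/8\}$. We have $\varrho_j>R_\vartheta(M_j^{1/3})$ and $KM_j/\varrho_j^2\le M_j^{1/3}$. Hence the density hypothesis of Lemma \ref{lem:decay} holds at every point with $M=M_j$ and $r=\varrho_j$. By induction, starting from \eqref{eq:start},
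\[
v^+\le M_j\qquad\text{on }\{|y|\le r_0/4-a_j,\ \ t\ge t(M_0)+a_j\}.
\]
Thus $v^+(0,t(M_0)+a_\infty)=0$ in every chart, and $u$ is bounded by \eqref{eq:cover}.

(ii) Take $\theta,r_3$ from Lemma \ref{lem:prop}, with $r_3<r_0/20$, and use a chart centered at $z$. Put
\[
M_j=\theta^jr_3,\qquad\varrho_j=\sup\{r\in[0,r_3]:\ \mu_\psi(B_{8r}(0))\le(\theta M_j)^m\}.
\]
The radii $\varrho_j$ are non-increasing. Start from $t_0=0$. Put $t_{j+1}=t_j+\varrho_j$ if $\varrho_j\ge2M_j$, and $t_{j+1}=t_j$ otherwise. Lemma \ref{lem:prop} shows inductively that $v^-(\cdot,t_{j+1})\ge M_{j+1}$ on $B_{\varrho_j}(0)$. Therefore
\[
u(z)\ge\sum_j(\varrho_j-2M_j)\ge\int_0^{r_3}\#\{j:\ \mu_\psi(B_{8r}(0))\le(\theta M_j)^m\}\,dr-C .
\]
The integrand is at least $c\log^+(1/\mu(B_{8C_0r}(z)))-C$. Since $\mu(B_r(z))$ is non-decreasing in $r$, assertion (ii) follows.
\end{proof}

\begin{cor}\label{cor:list}
Under the assumptions of Theorem \ref{thm:alldim} the following hold.
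\begin{itemize}
\item[(a)] The solution is bounded if $\log^+(1/f)\in L^{m,1}(\de\Omega)$, that is, if
\[
\int_0^1\Hd^m(\{f<\e\})^{1/m}\,\frac{d\e}{\e}<\infty .
\]
\item[(b)] Let $\de\Omega$ and $H|_{\de\Omega}$ be real analytic. Then $u$ is unbounded if and only if $\kappa\equiv H$ on a component of $\de\Omega$. This never happens for constant $H$.
\item[(c)] Let $\de\Omega$ be of class $C^{1,1}$, and let $Z\subset\de\Omega$ be a non-empty compact $C^1$ submanifold of positive codimension. Suppose that, for some non-increasing function $g\ge0$,
\[
C^{-1}g(\dist(\cdot,Z))-C\le\log(1/f)\le Cg(\dist(\cdot,Z))+C\qquad\text{a.e. on }\de\Omega .
\]
Then $u$ is bounded if and only if $\int_0^1g(r)\,dr<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $\vartheta$ so that $\Hd^m(\de\Omega\cap B_r(z))\ge2\vartheta r^m$ for all $z\in\de\Omega$ and $r\le1$. Then $\vartheta R_\vartheta(\e)^m\le\Hd^m(\{f<\e\})$, which gives (a).

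In case (b), if $f\equiv0$ on a component, then $u$ is unbounded by Theorem \ref{thm:alldim}(ii). Otherwise $f$ vanishes to finite order at every point. Hence $\Hd^m(\{f<\e\})\le C\e^c$, and (a) applies. Now let $H=P(\Omega)/|\Omega|$ be constant. By Alexandrov's theorem, a component with $\kappa\equiv H$ would be a sphere of radius $R=m/H$ enclosing $\Omega$. The isoperimetric inequality would then give $H\ge n/R$, a contradiction.

In case (c), the set $\{f<\e\}$ lies, up to a null set, within distance
\[
\delta(\e)=\sup\{r:\ Cg(r)+C\ge\log(1/\e)\}
\]
of $Z$. Thus $R_\vartheta(\e)\le C\delta(\e)$, and $\delta(\e)/\e$ is integrable near $0$ if $g$ is. Conversely, for $z\in Z$ we have $\mu(B_r(z))\le Ce^{-g(r)/C}$, and Theorem \ref{thm:alldim}(ii) applies.
\end{proof}

If $Z$ is a point, the condition in (c) is the one in (a). In this sense (a) is sharp.

\begin{ex}\label{ex:convex}
Let $g\ge0$ be smooth, $\pi$-periodic and not identically zero. Let $K$ be the planar convex body whose radius of curvature at the normal angle $\varphi$ is $g(\varphi)$. Multiply $g$ by a constant so that $|K|=\pi$, and put $\Omega=K+B_1$. This domain is smooth and uniformly convex. By Steiner's formula $P(\Omega)=|\Omega|$, and $\kappa=1/(1+g)\le1$. By Giusti's criterion, recalled in the Introduction, the pair $(\Omega,1)$ is extremal. Its defect is $\mu=g\,d\varphi$.

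First let $g$ be a multiple of $\exp(-|\sin\varphi|^{-\beta})$, with $\beta>0$. By Corollary \ref{cor:list}(c), the solution is bounded exactly when $\beta<1$. For $\beta\ge1$ the boundary height is infinite precisely at $\varphi=0$ and $\varphi=\pi$. For $\varphi,\varphi'$ near $0$ we have
\[
\log\frac1{\mu[\varphi,\varphi']}=\big(\sin\max\{|\varphi|,|\varphi'|\}\big)^{-\beta}+O\big(1+\big|\log|\varphi-\varphi'|\big|\big).
\]
Hence \eqref{eq:main} gives, as $\varphi\to0$,
\[
u\sim\frac2\pi\log\frac1{|\varphi|}\quad\text{if }\beta=1,\qquad u\sim\frac{2\beta}{\pi(\beta-1)}\,|\varphi|^{1-\beta}\quad\text{if }\beta>1 .
\]

Next let $Z\subsetneq\R$ be any non-empty closed $\pi$-periodic set. Choose $g$ positive outside $Z$, with $g\le C\exp(-1/\dist(\cdot,Z))$. By Theorem \ref{thm:plane}(i), the boundary height is infinite exactly on $Z$. If $Z$ is a Cantor set of positive measure, the free surface has infinite area, although $\kappa<H$ on a dense open subset of $\de\Omega$.
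\end{ex}

We finish with a phenomenon which separates the plane from higher dimensions. Let $\Omega$ be smooth. Every Lipschitz function $f:\de\Omega\to[0,1]$ is the defect density of an extremal pair. Indeed, let $d$ be the distance from $\de\Omega$ and let $\Pi$ be the nearest point projection. Let $0\le\chi\le1$ be a smooth cutoff function with small support, equal to $1$ near $0$. Put
\[
X_f=-\chi(d)\,\big(1-d\,(f\circ\Pi)-d^2\big)\nabla d,\qquad H_f=\dv X_f .
\]
Since $f\circ\Pi$ is constant along $\nabla d$, the function $H_f$ is Lipschitz, and $H_f-\kappa=f$ on $\de\Omega$. We have $|X_f|<1$ in $\Omega$ and $X_f=\nu$ on $\de\Omega$, so \eqref{eq:ext} follows from the divergence theorem.

When $n=2$, Theorem \ref{thm:plane}(iii) and H\"older's inequality show that, for any $q>1$, the solutions for $H_f$ and $H_{f^q}$ are both bounded or both unbounded.

\begin{thm}\label{thm:spiral}
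Let $n\ge3$. There are a smooth bounded domain $\Omega\subset\R^n$, a Lipschitz function $f:\de\Omega\to[0,1]$ with a single zero, and $q>1$, such that the solution for $H_f$ is bounded and the solution for $H_{f^q}$ is unbounded.
\end{thm}

\begin{proof}
Take $\Omega$ with a chart in which $\psi=0$. In a two-dimensional plane of $\R^m$, let $\mathbf c:[\tau_0,\infty)\to\R^m$ be the unit speed spiral with $|\mathbf c(\tau)|=1/\tau$. We take $\tau_0$ so large that it lies in $\{|y|<r_0/8\}$. Its curvature is $O(\tau)$, and consecutive turns are at a distance comparable to $\tau^{-3}$. Hence the following holds for large $T$. If $y$ and $y'$ are within distance $T^{-4}$ of one point of $\mathbf c([\tau_0,T])$, then the parameters $\tau(y),\tau(y')$ of their nearest points on the spiral are well defined, and
\begin{equation}\label{eq:projection}
|\tau(y)-\tau(y')|\le2|y-y'| .
\end{equation}
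For $a\in(0,1)$, to be chosen small, put
\[
f(z)=\min\Big\{\tfrac12,\ \inf_{\tau\ge\tau_0}\big[\exp(-ae^\tau)+(|z-\mathbf c(\tau)|-e^{-\tau})_+\big]\Big\}.
\]
This function vanishes only at the origin. Both $f$ and $f^q$, for $q\ge2$, are $1$-Lipschitz. The constants in Lemmas \ref{lem:decay} and \ref{lem:prop} are therefore independent of $a$ and $q$.
\medskip

\noindent\textit{Step one: for each $a$, the solution for $H_{f^q}$ is unbounded if $q$ is large.}
Let $\theta$ be as in Lemma \ref{lem:prop}. For large $j$ put $y_j=\mathbf c(\log(j/16))$, $\varrho_j=2/j$ and $M_j=\theta^j$. Then $B_{\varrho_{j+1}}(y_{j+1})\subset B_{3\varrho_j/2}(y_j)$. The defect of $B_{8\varrho_j}(y_j)$ is at most $e^{-qaj/16}$, which is at most $(\theta M_j)^m$ for large $q$. Starting at height $0$, we can apply Lemma \ref{lem:prop} successively on these balls. The $j$-th application gains the height $\varrho_j$, and $\sum\varrho_j=\infty$.
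\medskip

\noindent\textit{Step two: radii of decay for $H_f$.}
Now take $\theta,K$ from Lemma \ref{lem:decay}, with $\vartheta$ equal to half the volume of the unit ball of $\R^m$. Put $M_k=\theta^k$ and $\e_k=M_k^{1/3}=e^{-c_1k}$. We consider levels $k\ge k_0$, with $k_0$ large. The set $\{f<\e_k\}$ is covered by the balls of center $\mathbf c(\tau)$ and radius $e^{-\tau}+\e_k$ with $ae^\tau\ge c_1k$. The balls with $\tau>3m\log k$ cover a set of measure $O(k^{-3m})$. To see this, use the length of the spiral up to $\tau=\e_k^{-1/2}$, and note that the remaining balls lie within distance $C\e_k^{1/2}$ of the origin.

Call $y$ \textit{$k$-slow} if $|y-\mathbf c(\tau)|\le k^{-1/2}$ for some $\tau\le3m\log k$ with $ae^\tau\ge c_1k$. Put
\[
\varrho_k(y)=k^{-2}+C_2e^{-\tau(y)}\quad\text{if $y$ is $k$-slow},\qquad\varrho_k(y)=k^{-2}\quad\text{otherwise}.
\]
Then $r=\varrho_k(y)\le C/k$. If $y$ is not $k$-slow, $B_r(y)$ meets none of the covering balls with $\tau\le3m\log k$. If $y$ is $k$-slow, \eqref{eq:projection} shows that those which it meets have radius at most $2e^{-\tau(y)}$ and parameter within $4r$ of $\tau(y)$. Since $m\ge2$, they cover at most a quarter of $B_r(y)$ when the constant $C_2=C_2(n)$ is large. In both cases $f\ge\e_k\ge KM_k/r^2$ on half of $B_r(y)$. Thus Lemma \ref{lem:decay} is applicable with $M=M_k$ and this radius.
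\medskip

\noindent\textit{Step three: the solution for $H_f$ is bounded if $a$ is small.}
Suppose that $v^+(y,t)>0$ with $|y|\le r_0/4$, and choose $k_1>k_0$ with $v^+(y,t)>M_{k_1}$. The contrapositive of Lemma \ref{lem:decay} gives points $X_k=(y_k,t_k)$, for $k=k_1,k_1-1,\dots,k_0$, such that
\[
X_{k_1}=(y,t),\qquad v^+(X_k)>M_k,\qquad|X_k-X_{k+1}|\le9\varrho_k(y_{k+1}).
\]
Call the step $k$ slow if $y_{k+1}$ is $k$-slow. The other steps have total length at most $18/k_0$, and slow steps occur close to the spiral. In particular the construction stays in $\{|y|<r_0/3\}$.

If there are slow steps, let $k'$ be the least of their indices, and put $\tau'=\tau(y_{k'+1})\le3m\log k'+1$. Follow the chain in the direction of increasing $k$. It stays within distance $2(k')^{-1/2}$ of the spiral, and each step has length at most $C/k'$. So \eqref{eq:projection} applies to consecutive points as long as the parameter remains within $2$ of $\tau'$. During that time, every slow index satisfies $k\le Cae^{\tau'}$, and its step has length at most $9k^{-2}+Ce^{-\tau'}$. The total length is therefore at most $Ca+18/k_0$, with $C$ independent of $a$.

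Choose $a$ small and $k_0$ large, so that this is less than $1/2$. By \eqref{eq:projection} and induction, the parameter stays within $1$ of $\tau'$ until the end of the chain. The whole chain thus has length at most $1$. By \eqref{eq:start},
\[
t\le t_{k_0}+1\le t(M_{k_0})+1 .
\]
This bounds $u$ near the origin. Near every other boundary point $f$ has a positive lower bound, and the iteration in the proof of Theorem \ref{thm:alldim}(i), which is local, bounds $u$ there.
\end{proof}

\end{document}
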